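\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\newcommand{\Diff}{\operatorname{Diff}_{\mathrm{area}}}
\newcommand{\db}{\bar d}

\title[Uniqueness of equilibrium states on surfaces]{Transitivity forces uniqueness\\
of equilibrium states of positive entropy\\
on surfaces in class \(C^{1+\alpha}\), but not in class \(C^1\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
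For a \(C^{1+\alpha}\) diffeomorphism of a closed surface, a transitive compact
invariant set carries at most one nonatomic ergodic equilibrium state of saddle
type for \(\varphi-t\log\|Df|_{E^u}\|\), where \(\varphi\) is H\"older and
\(t\ge0\). This measure is Bernoulli if the set is topologically mixing. In
class \(C^1\) uniqueness fails: for every \(h>0\), some topologically mixing
area-preserving \(C^1\) diffeomorphism of \(\TT\) with entropy \(h\) has a
continuum of ergodic measures of maximal entropy.
\end{abstract}
\maketitle

\section{Introduction}
Consider a diffeomorphism \(f\) of a closed surface \(M\). An invariant
probability measure \(\mu\) is an \emph{equilibrium state} of a potential
\(\psi\) if it maximizes \(h_\mu(f)+\int\psi\,d\mu\). The case \(\psi=0\) gives
the \emph{measures of maximal entropy}. An ergodic measure has \emph{saddle
type} if its Lyapunov exponents satisfy \(\lambda^-(\mu)<0<\lambda^+(\mu)\).
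Every ergodic measure of positive entropy is nonatomic, and has saddle type by
Ruelle's inequality~\cite{Ruelle}.

When \(f\) is \(C^{1+\alpha}\) and \(\htop(f)>0\), the ergodic measures of
maximal entropy form a countable set, by a theorem of Sarig~\cite{Sarig}.
Buzzi, Crovisier and Sarig~\cite{BCS} showed that if \(f\) is \(C^\infty\) and
transitive, then a sum of H\"older and geometric potentials has at most one
ergodic equilibrium state of positive entropy. In class \(C^r\), \(r>1\), their
uniqueness statement holds among measures with \(h_\mu(f)>\lambda^+(\mu)/r\),
or among those with \(h_\mu(f)>|\lambda^-(\mu)|/r\). It includes the earlier
uniqueness theorem for SRB measures~\cite{RHRHTU}. They asked whether, for
\(1\le r<\infty\), a transitive \(C^r\) surface diffeomorphism with positive
entropy may have more than one measure of maximal entropy
\cite[Question~1]{BCS}. Lin and Tian~\cite{LT} recently answered no for all
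\(r>1\), leaving the case \(r=1\).

We extend the theorem of Lin and Tian to equilibrium states and to transitive
subsets, and we settle the case \(r=1\). Below, \(E^u\) is the unstable
Oseledets line. Where it is undefined we follow the convention of
\cite[Section~1.3]{BCS}.

\begin{theorem}\label{thm:unique}
Let \(f\) be a \(C^{1+\alpha}\) diffeomorphism of a closed surface,
\(0<\alpha\le1\), and let \(K\) be a transitive compact invariant set. Let
\(\varphi\) be H\"older continuous, let \(t\ge0\), and put
\(\psi=\varphi-t\log\|Df|_{E^u}\|\). Then \(K\) carries at most one nonatomic
ergodic equilibrium state of saddle type for \(\psi\). If \(f|_K\) is
topologically mixing, such a measure is Bernoulli.
\end{theorem}

No lower bound on the entropy or dimension of the measure is assumed. The
theorem of \cite{LT} follows by taking \(K=M\) and \(\psi=0\). Negative values
of \(t\), which are allowed in \cite{BCS}, are not treated here.

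\begin{theorem}\label{thm:example}
For every \(h>0\) there is a topologically mixing area-preserving \(C^1\)
diffeomorphism \(f\) of \(\TT\) with \(\htop(f)=h\) that has a continuum of
ergodic measures of maximal entropy.
\end{theorem}

Thus \cite[Question~1]{BCS} has a positive answer exactly when \(r=1\).
Theorem~\ref{thm:example} also shows that Sarig's countability theorem is false
in class \(C^1\).

Bonatti, Crovisier and Shinohara~\cite{BCSh} had found \(C^1\) surface
diffeomorphisms with hyperbolic measures that have no stable or unstable
manifolds. Generic conservative \(C^1\) diffeomorphisms far from dominated
splittings have no measure of maximal entropy~\cite{BCF}. For transitive flows
in dimension three, Janeiro and Lima~\cite{JL} showed that uniqueness fails
even in class \(C^\infty\).

The proof of Theorem~\ref{thm:unique} follows the plan of \cite{LT}. Passages
of fixed duration, the separation of switching times by Birkhoff averages, and
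the use of induced powers of \(f\) all come from that paper. We add weights and
a construction of passages that needs transitivity only on \(K\).

Theorem~\ref{thm:example} builds on Newhouse's idea~\cite{Newhouse}, developed
in \cite{BCF}, that a \(C^1\) perturbation can create a horseshoe whose entropy
nearly equals the exponent of a periodic orbit. That entropy is visible only at
small scales and can disappear in a limit. We instead add entropy to a given
measure while keeping the entropy it already has at each fixed scale. This is
done by changing the geometry of a horseshoe slowly from one scale to the next,
in the spirit of Bowen's horseshoe of positive measure~\cite{Bowen}.

\subsection*{Organization of this paper}
Sections~\ref{sec:branches} and~\ref{sec:passages} provide weighted return
branches and passages, and Section~\ref{sec:count} deduces
Theorem~\ref{thm:unique}. The remaining sections are independent of these and
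have their own notation. Section~\ref{sec:tools} collects tools for
horseshoes, and Section~\ref{sec:towers} describes two perturbations of affine
horseshoes. Section~\ref{sec:raise} combines them to raise entropy, and
Section~\ref{sec:limit} proves Theorem~\ref{thm:example} by iteration.

\subsection*{AI Declaration}
The arguments and the text of this paper were produced by an AI system.

\section{Return branches and their weights}\label{sec:branches}

Until the end of Section~\ref{sec:count}, \(f,K,\varphi,t,\psi\) are as in
Theorem~\ref{thm:unique}. Let \(R\) be a closed topological rectangle. A
\emph{horizontal crossing} of \(R\) is a path in \(R\) from one vertical side
to the other. A closed subrectangle is a \emph{vertical strip} if its top and
bottom lie in those of \(R\), and a \emph{horizontal strip} if its left and
right sides lie in those of \(R\). We use the following result, which Lin and
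Tian derive from work of Climenhaga, Luzzatto and Pesin~\cite{CLP}.

\begin{lemma}[{\cite[Lemma~2.1]{LT}}]\label{lem:branches}
Let \(\mu\) be a nonatomic ergodic measure of saddle type. There is a rectangle
\(R\) whose vertical sides lie in local stable manifolds, and whose horizontal
sides lie in local unstable manifolds, of two periodic saddles. There are also
a Borel set \(A\subset\operatorname{int}R\) with \(\mu(A)>0\), an integer
\(T\ge1\) and constants \(B,\kappa>0\) with the following properties.
\begin{enumerate}
\item For \(n\in T\NN\), a countable family \(\mathcal S_n\) of pairwise
disjoint vertical strips covers \(A\cap f^{-n}A\).
\item If \(S\in\mathcal S_n\), each horizontal crossing has a subpath in \(S\)
whose \(f^n\)-image is a horizontal crossing.
\item Let \(S_i\in\mathcal S_{n_i}\) for \(1\le i\le m\), and
\(n=n_1+\dots+n_m\). Then \(S=\bigcap_i f^{-(n_1+\dots+n_{i-1})}S_i\) is a
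vertical strip. The map \(f^n\) sends it onto a horizontal strip and sends its
vertical sides into opposite vertical sides of \(R\). Moreover
\begin{equation}\label{eq:thin}
 \diam f^k(S)\le B\bigl(e^{-\kappa k}+e^{-\kappa(n-k)}\bigr)
 \qquad(0\le k\le n).
\end{equation}
\end{enumerate}
\end{lemma}

For \(S\in\mathcal S_n\), we call \(S\) a \emph{source strip} and \(f^n(S)\) an
\emph{image strip} of \emph{order} \(n\).

\begin{lemma}\label{lem:many}
Let \(D\subset A\) have positive measure, let \(Q\in T\NN\), and let \(d\ge1\).
For some \(n\in Q\NN\), at least \(d\) strips \(S\in\mathcal S_n\) satisfy
\(\mu(S\cap D\cap f^{-n}D)>0\).
\end{lemma}

\begin{proof}
The mean ergodic theorem gives \(\limsup\mu(D\cap f^{-n}D)\ge\mu(D)^2\) along
\(Q\NN\). On the other hand, \(\mu(S)=\mu(f^{\lfloor n/2\rfloor}S)\) tends to
zero uniformly over \(S\in\mathcal S_n\), by \eqref{eq:thin} and because
\(\mu\) has no atoms.
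\end{proof}

Write \(\xi_n=\sum_{k<n}\xi\circ f^k\) for the Birkhoff sums of a function
\(\xi\). Put
\[
 W_n(z)=\varphi_n(z)-t\log\|D_zf^n\|,\qquad
 w(S)=\min_S W_n\quad(S\in\mathcal S_n).
\]
There is a constant \(C_W\) such that
\begin{equation}\label{eq:super}
 |W_n|\le C_Wn,\qquad W_{n+m}\ge W_n+W_m\circ f^n.
\end{equation}
The second inequality uses \(t\ge0\).

\begin{lemma}\label{lem:weight}
After replacing \(A\) by a subset of positive measure, there is \(C_0\) such
that \(w(S)\ge\psi_n(x)-C_0\) whenever \(S\in\mathcal S_n\) and
\(x\in S\cap A\cap f^{-n}A\).
\end{lemma}

\begin{proof}
Put \(u_n(x)=\|D_xf^n|_{E^u}\|\) and
\(\ell(x)=\sup_{n\ge0}\|D_xf^n\|/u_n(x)\). Since the exponents are distinct,
\(\ell\) is finite almost everywhere. The function
\(\log\ell\circ f-\log\ell\) is bounded. Hence \(k^{-1}\log\ell(f^kx)\)
converges almost everywhere as \(k\to\pm\infty\), and the limits vanish by
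recurrence. Shrink \(A\) so that, for some \(\ell_0\),
\[
 \ell(f^kx)\le\ell_0e^{\alpha\kappa|k|/2}\qquad(x\in A,\ k\in\ZZ).
\]

Let \(x\in S\cap A\cap f^{-n}A\) and \(z\in S\). Identify the tangent planes at
\(f^kz\) and \(f^kx\) by parallel transport along a minimizing geodesic, and
write \(D_{f^kz}f=D_{f^kx}f+E_k\). With \(k^*=\min\{k,n-k\}\), we have
\[
 \|E_k\|\le Ce^{-\alpha\kappa k^*},\qquad
 \ell(f^kx)\le\ell_0e^{\alpha\kappa k^*/2}.
\]
Expand the product of the maps \(D_{f^kx}f+E_k\), and bound each uninterrupted
run of factors \(D_{f^kx}f\) using the definition of \(\ell\). This gives
\[
 \|D_zf^n\|\le\ell(x)u_n(x)\prod_{k<n}
 \Bigl(1+\frac{\ell(f^{k+1}x)\|E_k\|}{u_1(f^kx)}\Bigr)\le C'u_n(x),
\]
with \(C'\) independent of \(n,x,z\). Finally,
\(|\varphi_n(z)-\varphi_n(x)|\) is uniformly bounded by \eqref{eq:thin}.
\end{proof}

\section{Passages inside a transitive set}\label{sec:passages}

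Let \(\mu_1,\mu_2\) be nonatomic ergodic measures of saddle type carried by
\(K\). Let \(R_i,A_i,T_i\) be given for \(\mu_i\) by
Lemmas~\ref{lem:branches} and~\ref{lem:weight}. As in \cite{LT}, the notation
\(R_1\leadsto_uR_2\) means that each horizontal crossing of \(R_1\) has a
subpath whose \(f^u\)-image is a horizontal crossing of \(R_2\). The next proof
adapts the quadrilateral arguments of \cite{BCS,LT}.

\begin{proposition}\label{prop:passage}
There are \(u,v\ge1\) with \(R_1\leadsto_uR_2\) and \(R_2\leadsto_vR_1\).
\end{proposition}

\begin{proof}
By symmetry it suffices to find \(u\). Let \(O\) be the union of the orbits of
the saddles associated with \(R_1\) and \(R_2\). This set is finite and strips
of a given order are disjoint. So Lemma~\ref{lem:many} gives a source strip
\(C_1\subset R_1\) and an image strip \(C_2\subset R_2\) which miss \(O\) and
satisfy \(\mu_i(A_i\cap C_i)>0\). Let \(\partial^sC_1\) be the union of the
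vertical sides of \(C_1\), and \(\partial^uC_2\) that of the horizontal sides
of \(C_2\). Forward iterates of the first set and backward iterates of the
second converge uniformly to \(O\). For all large \(n\), therefore,
\begin{equation}\label{eq:miss}
 f^n(\partial^sC_1)\cap C_2=\varnothing,\qquad
 f^n(C_1)\cap\partial^uC_2=\varnothing.
\end{equation}

Apply Lemma~\ref{lem:many} to \(A_i\cap C_i\). In \(R_1\) we obtain three image
strips \(H_-,H_0,H_+\) of a common order \(a\), listed from bottom to top, with
\(\mu_1(H_0\cap C_1)>0\). In \(R_2\) we obtain three source strips
\(V_-,V_0,V_+\) of a common order \(b\), listed from left to right, with
\(\mu_2(V_0\cap C_2)>0\). The boundaries of all these strips lie in
\(W^s(O)\cup W^u(O)\), which is null for both measures by recurrence. Hence the
interiors of \(H_0\cap C_1\) and \(V_0\cap C_2\) meet \(K\). By transitivity
there are \(n\) satisfying \eqref{eq:miss} and \(x\in H_0\cap C_1\) with
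\(f^nx\in V_0\cap C_2\).

Take a path in \(V_0\) from \(f^nx\) to the top of \(R_2\), and stop it when it
first meets \(\partial^uC_2\). The resulting path \(\beta\) lies in
\(V_0\cap C_2\). By \eqref{eq:miss}, \(f^{-n}\beta\) avoids \(\partial^sC_1\)
and ends outside \(C_1\). So an initial piece \(\beta'\subset C_1\) of
\(f^{-n}\beta\) joins \(x\) to the top or the bottom of \(R_1\). Suppose it is
the top; otherwise use \(H_-\) in place of \(H_+\) below.

Any horizontal crossing of \(R_1\) has a subpath whose \(f^a\)-image \(\gamma\)
is a horizontal crossing contained in \(H_+\). Since \(x\) lies below \(H_+\),
the paths \(\gamma\) and \(\beta'\) meet at some point \(z\in C_1\). Follow
\(\gamma\) from \(z\) until it first reaches \(\partial^sC_1\). This subpath
stays in \(C_1\). Its \(f^n\)-image starts in \(V_0\cap C_2\), avoids
\(\partial^uC_2\), and ends outside \(C_2\). An initial piece of that image
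therefore runs inside \(C_2\) from \(V_0\) to a vertical side of \(R_2\). It
contains a path in \(V_-\) or \(V_+\) joining the vertical sides of that strip,
and \(f^b\) sends this path to a horizontal crossing of \(R_2\). So
\(u=a+n+b\) works.
\end{proof}

\section{Counting weighted returns}\label{sec:count}

For ergodic \(\nu\) put
\(F(\nu)=h_\nu(f)+\int\varphi\,d\nu-t\lambda^+(\nu)\). An ergodic equilibrium
state \(\mu\) of saddle type satisfies
\begin{equation}\label{eq:maximal}
 F(\mu)\ge F(\nu)\quad\text{for every ergodic \(\nu\) with \(h_\nu(f)>0\)}.
\end{equation}
We assume that the measures \(\mu_1,\mu_2\) of Section~\ref{sec:passages} are
distinct and satisfy \eqref{eq:maximal}, and derive a contradiction. After
adding a constant to \(\varphi\), we have \(F(\mu_i)\ge0\ge F(\nu)\) for
\(i=1,2\) and all such \(\nu\).

Choose a Lipschitz function \(\xi\) with \(\int\xi\,d\mu_1=0\) and
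\(\int\xi\,d\mu_2=1\). By \eqref{eq:thin} there is \(C_\xi\) with
\(\sum_{k<n}|\xi(f^kx)-\xi(f^kz)|\le C_\xi\) whenever \(x,z\) lie in one source
strip of order \(n\). Birkhoff's theorem gives \(q_0>10C_\xi\) and sets
\(D_i\subset A_i\) of positive \(\mu_i\)-measure such that, for \(q\ge q_0\),
\begin{equation}\label{eq:birkhoff}
 \xi_q(f^{-q}x)<q/10\quad(x\in D_1),\qquad
 \xi_q(y)>9q/10\quad(y\in D_2).
\end{equation}
Fix a common multiple \(Q\ge q_0+u\) of \(T_1\) and \(T_2\). For \(n\in Q\NN\),
let \(\mathcal S^i_n\) consist of the source strips of order \(n\) in \(R_i\)
that meet \(D_i\cap f^{-n}D_i\), and put
\[
 Z^i_n=\sum_{S\in\mathcal S^i_n}e^{w(S)}.
\]

\subsection{A lower bound from induced maps}

\begin{lemma}\label{lem:lower}
There is \(c>0\) such that \(\sum_{m\ge1}2^{-m}Z^i_{mj}\ge c\) for \(i=1,2\)
and all \(j\in Q\NN\).
\end{lemma}

\begin{proof}
We drop the index \(i\). Let \(\tau\) be the first return time to \(D\) under
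\(f^j\), let \(G\) be the first return map, and let \(\mu_D\) be the normalized
restriction of \(\mu\). The ergodic components of \(\mu\) for \(f^j\) are
permuted cyclically by \(f\). So each has \(f^j\)-entropy \(jh_\mu(f)\) and
gives \(\psi_j\) the integral \(j\int\psi\,d\mu\). Apply the formulas of Kac
and Abramov on \(\bigcup_kf^{kj}D\), which is a union of components. With
\(\bar\tau=\int\tau\,d\mu_D\), they give \(\bar\tau\le1/\mu(D)\) and
\[
 h_{\mu_D}(G)+\int\psi_{j\tau(x)}(x)\,d\mu_D(x)=j\bar\tau F(\mu)\ge0.
\]

Partition \(D\) into the sets \(\{\tau=m\}\cap S\) with
\(S\in\mathcal S_{mj}\), and let \(p_{m,S}\) be their \(\mu_D\)-measures. Two
points with the same two-sided \(G\)-itinerary coincide, by \eqref{eq:thin}.
The partition is therefore a generator, and its Shannon entropy
\(H(p)\in[0,\infty]\) is at least \(h_{\mu_D}(G)\). The numbers
\(w(S)-m\log2\) are \(p\)-integrable by \eqref{eq:super}. Jensen's inequality
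and Lemma~\ref{lem:weight} now give
\[
 \log\sum_m2^{-m}Z_{mj}
 \ge H(p)+\sum_{m,S}p_{m,S}\bigl(w(S)-m\log2\bigr)
 \ge-C_0-\frac{\log2}{\mu(D)}.\qedhere
\]
\end{proof}

\subsection{An upper bound from concatenation}

For \(n\in Q\NN\), let \(\mathcal L_n\) be the set of labels \((j,S,S')\) with
\(j\in Q\NN\), \(j<n\), \(S\in\mathcal S^1_j\) and \(S'\in\mathcal S^2_{n-j}\).

\begin{lemma}\label{lem:upper}
If \(\mathcal L_n\) has at least two elements, then
\[
 \sum_{j\in Q\NN,\ j<n}Z^1_jZ^2_{n-j}\le C_1:=e^{C_W(u+v)}.
\]
\end{lemma}

\begin{proof}
Put \(N=n+u+v\), and associate with each label the compact set
\(E=S\cap f^{-(j+u)}S'\). By Lemma~\ref{lem:branches}(2) and
Proposition~\ref{prop:passage}, each horizontal crossing of \(R_1\) has a
subpath in \(E\) whose \(f^N\)-image is again a horizontal crossing of \(R_1\).
By \eqref{eq:super},
\begin{equation}\label{eq:WN}
 W_N\ge w(S)+w(S')-\log C_1\quad\text{on }E.
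\end{equation}

These sets are pairwise disjoint. For labels with the same \(j\), this follows
from Lemma~\ref{lem:branches}(1). Suppose that \(z\) lies in the sets labeled
\((j,S,S')\) and \((k,U,U')\), with \(j<k\). Put \(q=k-j-u\ge q_0\). The point
\(f^{j+u}z\) lies in \(S'\), which meets \(D_2\) and has order at least \(q\).
So \eqref{eq:birkhoff} gives \(\xi_q(f^{j+u}z)>4q/5\). The point \(z\) lies in
\(U\), which meets \(f^{-k}D_1\). So \(\xi_q(f^{k-q}z)<q/5\). This is
impossible because \(k-q=j+u\).

Take any \(d\ge2\) labels, with sets \(E_1,\dots,E_d\), and let \(a_l\) be the
value of \(w(S)+w(S')\) for the \(l\)th label. By the crossing property and
compactness, the itinerary map sends
\(\bigcap_{k\ge0}f^{-kN}(E_1\cup\dots\cup E_d)\) continuously onto the
one-sided full shift on \(d\) symbols. Lift the Bernoulli measure with
probabilities \(p_l\) proportional to \(e^{a_l}\) to an ergodic
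\(f^N\)-invariant measure \(\nu'\). The measure
\(\nu=N^{-1}\sum_{k<N}f^k_*\nu'\) is ergodic for \(f\), and
\[
 Nh_\nu(f)\ge H(p)>0,\qquad
 N\lambda^+(\nu)\le\int\log\|D_zf^N\|\,d\nu'(z).
\]
Since \(t\ge0\), \eqref{eq:WN} yields
\[
 0\ge NF(\nu)\ge H(p)+\int W_N\,d\nu'\ge\log\sum_le^{a_l}-\log C_1.
\]
Now take the supremum over finite sets of labels.
\end{proof}

\subsection{Comparing the two bounds}

By Lemma~\ref{lem:many}, some family \(\mathcal S^2_k\) has at least two
members. Lemma~\ref{lem:upper} then gives \(Z^1_jZ^2_k\le C_1\) for all \(j\),
so the numbers \(Z^1_j\) are bounded. The same holds for \(Z^2_j\). By
Lemma~\ref{lem:lower} there is thus an \(m_0\) such that, for each \(i\) and
\(j\in Q\NN\), some \(m\le m_0\) satisfies \(Z^i_{mj}\ge c/2\).

Let \(j\) run through \(Q,2Q,\dots,kQ\). Each product \(mj\) arises at most
\(m_0\) times, so
\[
 I_i=\{n\in Q\NN:\ n\le m_0kQ,\ Z^i_n\ge c/2\}
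\]
has at least \(k/m_0\) elements. The set \(I_1+I_2\) has at most \(2m_0k\)
elements. Hence some \(n\) is the sum of at least \(k/(2m_0^3)\) pairs in
\(I_1\times I_2\). For large \(k\), Lemma~\ref{lem:upper} applies to this \(n\)
and gives \(c^2k/(8m_0^3)\le C_1\), a contradiction. So \(K\) carries at most
one nonatomic ergodic measure of saddle type satisfying \eqref{eq:maximal}.

Suppose now that \(f|_K\) is topologically mixing and that \(\mu\) is an
equilibrium state as in Theorem~\ref{thm:unique}. For \(k\ge1\), the set \(K\)
is transitive for \(f^k\). The ergodic components of \(\mu\) for \(f^k\) are
nonatomic, have saddle type, and satisfy \eqref{eq:maximal} for
\((f^k,\varphi_k,t)\). They therefore coincide, and \(\mu\) is ergodic for
every power of \(f\). By \cite[Corollary~3.3]{BCS}, an ergodic equilibrium
state of saddle type for \(\psi\) is isomorphic to the product of a Bernoulli
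scheme and a finite cyclic permutation. That permutation must be trivial. This
completes the proof of Theorem~\ref{thm:unique}.

\section{Horseshoes and joinings}\label{sec:tools}

From now on we work on the flat torus. Let \(\Diff^r\) be the set of \(C^r\)
diffeomorphisms of \(\TT\) with \(\det Df=1\). Norms of derivatives without a
base point are supremum norms. Recall that \(\|A^{-1}\|=\|A\|\) in \(\SL\). The
number
\[
 \lambda(f)=\inf_{n\ge1}\tfrac1n\log\|Df^n\|
\]
is upper semicontinuous on \(\Diff^1\). Ruelle's inequality and the variational
principle give \(\htop(f)\le\lambda(f)\).

A \emph{horseshoe} is a hyperbolic set on which \(f\) is conjugate to a
transitive subshift of finite type with positive entropy. We use five known
facts. For the first three, see \cite{KH,PT}.
\begin{enumerate}
\item[(F1)] A horseshoe \(\Lambda\) of \(f\) has a continuation \(\Lambda_g\)
for every \(C^1\)-close \(g\). The conjugacy \(H\colon\Lambda\to\Lambda_g\)
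moves points by at most \(Cd_{C^0}(f,g)\), where \(C\) depends only on \(f\)
and \(\Lambda\).
\item[(F2)] Finitely many horseshoes and saddle orbits that are pairwise
homoclinically related are contained in a single horseshoe.
\item[(F3)] If \(f\) is \(C^\infty\), there is \(C\) such that, for all small
\(r\), the horseshoe \(\Lambda\) splits into finitely many compact sets of
diameter at most \(Cr\) and mutual distance at least \(r\). Indeed, \(\Lambda\)
is locally \(C^1\)-diffeomorphic to a product of dynamically defined Cantor
sets \cite[Chapter~4 and Appendix~1]{PT}. By bounded distortion, every interval
contains a subinterval of comparable length that misses such a Cantor set.
\item[(F4)] \(\Diff^\infty\) is dense in \(\Diff^1\) \cite{Zehnder}.
\item[(F5)] For \(f\) in a residual set \(\mathcal G\subset\Diff^1\) and any
periodic saddles \(p,p'\), the manifolds \(W^u(p)\) and \(W^s(p')\) are
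transverse \cite{Robinson} and their intersection is dense in \(\TT\). The
density is \cite[Theorem~4]{AC} applied to the whole torus, and rests on
\cite{BC}.
\end{enumerate}

Let \(f,g\) be homeomorphisms of \(\TT\) with invariant measures \(\mu,\nu\).
A \emph{joining} is an \((f\times g)\)-invariant measure with marginals
\(\mu,\nu\). We use the following version of Ornstein's distance:
\[
 \db(\mu,\nu)=\min\Bigl\{\int d(x,y)\,d\rho(x,y):\ \rho\text{ is a joining}\Bigr\}.
\]
The map attached to each measure will be clear from the context. Composition of
joinings gives the triangle inequality. If \(g_n\to g\) uniformly and
\(\nu_n\to\nu\) weakly, a limit of joinings is a joining, so
\(\db(\mu,\nu)\le\liminf\db(\mu,\nu_n)\). In (F1), \(\db(\mu,H_*\mu)\to0\) as
\(g\to f\), and \(H_*\mu\) has the same entropy as \(\mu\).

\begin{lemma}\label{lem:lsc}
If \(h_\mu(f)>a\), then \(h_\nu(g)>a\) for every pair \((g,\nu)\) with
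\(\db(\mu,\nu)\) small enough.
\end{lemma}

\begin{proof}
Choose a finite partition \(\mathcal P\) with \(\mu(\partial\mathcal P)=0\) and
\(h_\mu(f,\mathcal P)>a\). Consider a joining with \(\int d(x,y)\le\delta^2\).
The probability that \(x\) and \(y\) lie in different atoms is at most
\(\delta+\mu\{x:d(x,\partial\mathcal P)\le\delta\}\), which tends to zero with
\(\delta\). By Fano's inequality, so does the conditional entropy of the atom
of \(x\) given the atom of \(y\). This conditional entropy is an upper bound
for \(h_\mu(f,\mathcal P)-h_\nu(g,\mathcal P)\).
\end{proof}

\begin{lemma}\label{lem:patch}
Fix \(C\ge1\), and let \(\eta,r>0\) be small in terms of \(C\). Let \(K_i\) be
finitely many compact sets of diameter at most \(Cr\) and mutual distance at
least \(r\), and let \(x_i\in K_i\). Let \(B_i\) be a smooth area-preserving
map on the ball of radius \((C+2)r\) about \(x_i\), with
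\(\|DB_i-I\|\le\eta\) and \(d(B_ix_i,x_i)\le\eta r\). Then some
\(\Psi\in\Diff^\infty\) equals \(B_i\) on the \(r/10\)-neighborhood of each
\(K_i\), is the identity outside the \(r/3\)-neighborhoods, and satisfies
\[
 \|D\Psi-I\|=O(\eta),\qquad d_{C^0}(\Psi,\mathrm{id})=O(\eta r).
\]
The implied constants depend only on \(C\).
\end{lemma}

\begin{proof}
Treat each \(i\) separately and rescale so that \(r=1\). Write
\(B_i(x,y)=(X,Y)\). The functions \((X,y)\) are coordinates whose range
contains the ball of radius \(C+1\) about \(x_i\). On that ball the closed form
\((Y-y)\,dX+(x-X)\,dy\) has a primitive \(S\) with \(\|S\|_{C^2}=O(\eta)\).
Mollifying an indicator function gives a cutoff \(\chi\) of universally bounded
\(C^2\) norm, equal to \(1\) on the \(1/5\)-neighborhood of \(K_i\) and
supported in the \(1/4\)-neighborhood. The equations
\[
 x=X+\partial_y(\chi S)(X,y),\qquad Y=y+\partial_X(\chi S)(X,y)
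\]
define the required area-preserving diffeomorphism.
\end{proof}

Call a horseshoe \(\Lambda\) \emph{affine} if \(f\) is locally affine near
\(\Lambda\) and there is a locally constant frame \(P\colon\Lambda\to\SL\)
whose first column spans \(E^u\) and whose second column spans \(E^s\). The
next lemma is a simple relative of the linearization theorem of Avila,
Crovisier and Wilkinson~\cite{ACW}.

\begin{lemma}\label{lem:linear}
Let \(\Lambda\) be a horseshoe of \(f\in\Diff^\infty\). There are maps
\(g\in\Diff^\infty\), arbitrarily \(C^1\)-close to \(f\), for which
\(\Lambda_g\) is affine.
\end{lemma}

\begin{proof}
Since \(\Lambda\) is totally disconnected, it has a continuous frame in \(\SL\)
adapted to \(E^u\oplus E^s\). In this frame \(Df\) is diagonal. Approximate the
frame and the diagonal cocycle uniformly by locally constant maps
\(P,E\colon\Lambda\to\SL\), with \(E\) diagonal. Given \(\eta>0\), we can
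arrange that \(A(x)=P(fx)E(x)P(x)^{-1}\) is within \(\eta\) of \(D_xf\), and
that products of the first entries of \(E\) along orbits still grow
exponentially.

For small \(r\), the map \(A\) is constant on each piece \(K_i\) from (F3).
Choose \(x_i\in K_i\), apply Lemma~\ref{lem:patch} to
\(B_i(x)=f^{-1}(fx_i+A(x_i)(x-x_i))\), and put \(g=f\circ\Psi\). For small
\(r\) we have \(\|Dg-Df\|=O(\eta)\) and \(d_{C^0}(f,g)=O(\eta r)\). If \(\eta\)
is small, the conjugacy \(H\) in (F1) therefore moves points by less than
\(r/10\). So \(g\) is affine near \(Hx\) with linear part \(A(x)\), and
\(P\circ H^{-1}\) is the required frame.
\end{proof}

\section{Two perturbations of an affine tower}\label{sec:towers}

Fix integers \(N,q\ge2\), and let \(\sigma\) be the shift on
\(\Sigma=\{1,\dots,N\}^{\ZZ}\). A \emph{shape} consists of the following data.
\begin{itemize}
\item Numbers \(L>N\) and \(a_i,b_i\) for \(1\le i\le N\). The intervals
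\(a_i+[-1/L,1/L]\) must be pairwise disjoint subsets of \((-1,1)\), and so must
the intervals \(b_i+[-1/L,1/L]\).
\item Matrices \(P_j(i)\in\SL\) for \(0\le j\le q\), where \(P_0(i)=P_0\) does
not depend on \(i\) and \(P_q(i)=P_0\diag(L,1/L)\).
\end{itemize}
Put \(A_j(i)=P_{j+1}(i)P_j(i)^{-1}\). For \(k\ge0\), define
\[
 \pi_k(\omega)=\Bigl(\sum_{l\ge0}a_{\omega_{k+l}}L^{-l},\
 \sum_{l\ge0}b_{\omega_{-k-1-l}}L^{-l}\Bigr)\in[-1,1]^2,\qquad \pi=\pi_0.
\]
Then \(\pi\) is injective, and \(\pi(\sigma\omega)=F_{\omega_0}(\pi\omega)\)
with \(F_i(x,y)=(L(x-a_i),\,y/L+b_i)\). The difference \(\pi-L^{-k}\pi_k\)
depends only on \(\omega_{-k},\dots,\omega_{k-1}\).

A \emph{tower} of \emph{height} \(q\) with this shape, for a map
\(f\in\Diff^\infty\), is a family of continuous injections
\(\iota_0,\dots,\iota_{q-1}\colon\Sigma\to\TT\) with disjoint images such that,
with \(\iota_q=\iota_0\circ\sigma\) and some \(s>0\), the following hold for
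\(0\le j<q\).
\begin{enumerate}
\item[(T1)] The map
\(\omega\mapsto\iota_j(\omega)-sP_j(\omega_0)\pi(\omega)\) is locally
constant.
\item[(T2)] \(f\circ\iota_j=\iota_{j+1}\), and near \(\iota_j(\omega)\) the map
\(f\) is affine with linear part \(A_j(\omega_0)\).
\end{enumerate}
We also call the union of the images the tower. A \emph{standard neighborhood}
is a union \(V\) of pairwise disjoint open sets
\(V_j(i)\supset\iota_j\{\omega_0=i\}\) on which \(Df=A_j(i)\). Such
neighborhoods can be taken arbitrarily small.

\subsection{Changing the shape}

The first perturbation moves a tower along any path of shapes. Its \(C^1\) cost
depends only on the matrices \(A_j(i)\). In particular, the positions
\(a_i,b_i\) can be rearranged at arbitrarily small cost.

\begin{lemma}\label{lem:deform}
Consider a continuous path of shapes, indexed by \(t\in[0,1]\), with matrices
\(A^t_j(i)\). Let \((\iota_j)\) be a tower of \(f\) with the initial shape,
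\(V\) a standard neighborhood, and \(\eta>0\). There is \(g\in\Diff^\infty\)
with a tower \((\iota'_j)\) of the final shape such that
\begin{enumerate}
\item \(g=f\) outside \(V\), and \(d_{C^0}(f,g)<\eta\);
\item \(\iota'_j(\omega)\in V_j(\omega_0)\) and
\(d(\iota'_j\omega,\iota_j\omega)<\eta\) for all \(\omega\) and \(j<q\);
\item for each \(x\in V_j(i)\) there is \(t\) with
\(\|D_xg-A^t_j(i)\|<\eta\).
\end{enumerate}
\end{lemma}

\begin{proof}
We first make one short step. Consider two shapes on the path whose data differ
by at most \(\theta\), and mark the second with primes. Suppose \(f\) has a
tower with the first shape. The constants \(c,C\) and all implied constants
below depend only on the path.

Take \(k\) so large that the maps in (T1) depend only on
\(\omega_{-k},\dots,\omega_{k-1}\). Let \(Z\) range over the cylinders that fix
\(\omega_{-k-1},\dots,\omega_k\). By compactness, the gaps between the
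intervals in a shape are at least some \(\gamma>0\) along the whole path. So
the sets \(\pi(Z)\) have mutual distance at least \(\gamma L^{-k}\) and
diameter \(O(L^{-k})\). For large \(k\), the pieces \(\iota_j(Z)\), \(j<q\),
therefore have mutual distance at least \(r=csL^{-k}\) and diameter at most
\(Cr\). Indeed, this follows from (T1) for pieces with the same \(j\) whose
cylinders agree on a fixed long window. All other pairs are separated by a
distance independent of \(k\).

Put \(s'=s(L'/L)^k\) and, for \(j<q\),
\[
 \iota'_j(\omega)=\iota_j(\omega)
 +sL^{-k}\bigl(P'_j(\omega_0)\pi'_k(\omega)-P_j(\omega_0)\pi_k(\omega)\bigr).
\]
Let \(\iota'_q=\iota'_0\circ\sigma\). Then
\(d(\iota'_j\omega,\iota_j\omega)=O(\theta r)\) for \(j\le q\). For \(j<q\), the
map \(\iota'_j-s'P'_j\pi'\) depends only on
\(\omega_{-k},\dots,\omega_{k-1}\), because it equals
\[
 (\iota_j-sP_j\pi)+sP_j(\pi-L^{-k}\pi_k)-s'P'_j(\pi'-L'^{-k}\pi'_k).
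\]
Hence \(\iota'_j-s'P'_j\pi'\) is constant on each \(Z\). This also holds for
\(j=q\), since \(\pi'\circ\sigma=F'_{\omega_0}\circ\pi'\).

For each \(Z\) and \(j<q\) there is consequently an affine map \(G\), with
linear part \(A'_j(\omega_0)\), such that \(G\circ\iota'_j=\iota'_{j+1}\) on
\(Z\). For large \(k\), the map \(f\) is affine on a ball about \(\iota_j(Z)\)
of radius much larger than \(r\). So \(f^{-1}\circ G\) satisfies the hypotheses
of Lemma~\ref{lem:patch}, with \(O(\theta)\) in place of \(\eta\). Let \(\Psi\)
be the resulting map and \(g=f\circ\Psi\).

If \(\theta\) is small, \(\iota'_j(Z)\) lies in the open
\(r/10\)-neighborhood of \(\iota_j(Z)\), where \(g=G\). These neighborhoods are
disjoint, and \(\iota'_j\) is injective on \(Z\) because \(\pi'\) is. Thus
\((\iota'_j)\) is a tower of \(g\) with the second shape. We have
\(\|Dg-Df\|=O(\theta)\). By increasing \(k\), we can make the \(C^0\)
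displacements as small as we wish, and confine the perturbation to any given
standard neighborhood.

Now cut the path into finitely many steps for which this argument applies and
the error \(O(\theta)\) is less than \(\eta\). Perform the steps in order, each
inside a standard neighborhood of the current tower whose parts lie in the
corresponding sets \(V_j(i)\). Large values of \(k\) give (1) and (2). For (3),
consider the last step, if any, that changes the derivative at \(x\). Just
before that step the derivative at \(x\) is exactly some \(A^t_j(i)\). So the
errors of different steps do not add up.
\end{proof}

\subsection{Creating new branches}

The second perturbation uses the gaps of an evenly spaced tower. It multiplies
the number of branches by a factor comparable to \(L/N\), and the new orbits
stay close to the old ones.

\begin{lemma}\label{lem:insert}
There is an absolute constant \(C_*\) with the following property. Let
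\((\iota_j)\) be a tower of \(f\) in which each of the families \((a_i)\) and
\((b_i)\) is \(1/N\)-separated and contained in \([-1/2,1/2]\). Let \(m<q\) be
a positive even integer with \(\|P_j(i)P_0^{-1}\|\le2\) for all \(i\) and
\(j\le m\). Put \(\beta=\|P_0\|\), and assume that
\[
 N'=\Bigl\lfloor\frac{L}{64\beta^2N}\Bigr\rfloor-1\ge2.
\]
Given a standard neighborhood \(V\) and \(\eta>0\), there are
\(g\in\Diff^\infty\) and a continuous injection
\(\Phi\colon\Sigma\times\{1,\dots,N'\}^{\ZZ}\to\TT\) such that
\begin{enumerate}
\item \(g=f\) outside the sets \(V_j(i)\) with \(j<m\), while
\(d_{C^0}(f,g)<\eta\) and \(\|Dg-Df\|\le C_*/m\);
\item \(g^q\circ\Phi=\Phi\circ(\sigma\times\sigma)\), and
\(d(g^j\Phi(\omega,\ell),\iota_j\omega)<\eta\) for \(0\le j<q\);
\item the images of the maps \(g^j\circ\Phi\), \(0\le j<q\), are disjoint, and
their union is a horseshoe of \(g\).
\end{enumerate}
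\end{lemma}

\begin{proof}
For a large integer \(k\) put
\[
 r=sL^{-k},\qquad \rho=2\beta r,\qquad R=\frac{rL}{8\beta N},
\]
so that \(4\rho(N'+1)\le R\). The center
\(c(\omega)=\iota_0(\omega)-rP_0\pi_k(\omega)\) depends only on the word
\(\omega_{-k}\cdots\omega_{k-1}\). For different words, the values of
\(\pi-L^{-k}\pi_k\) differ by at least
\[
 L^{1-k}\Bigl(\frac1N-\frac1{L-1}\Bigr)\ge\frac{L^{1-k}}{2N}.
\]
As in the previous proof, it follows that for large \(k\) the centers of
different words are at distance at least \(4R\). Let \(D\) be the union of the
disjoint open disks of radius \(2R\) about the centers. Since \(R\to0\) as
\(k\to\infty\), we may assume that each \(f^j(D)\), \(j<q\), lies in a small
neighborhood of \(\iota_j(\Sigma)\) inside \(\bigcup_iV_j(i)\). We may also
assume that, for \(j\le q\), the map \(f^j\) is affine on the disk about
\(c(\omega)\), with linear part \(P_j(\omega_0)P_0^{-1}\).

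Fix a smooth function \(\chi\) equal to \(1\) on \([0,1]\) and to \(0\) on
\([3/2,\infty)\). The \emph{twist} of radius \(a\) and angle \(\theta\) about a
point rotates the circle of radius \(b\) about that point by
\(\theta\chi(b/a)\). It preserves area. For \(|\theta|\le\pi\), its derivative
is within \(O(|\theta|)\) of \(I\), independently of \(a\).

Let \(e^u,e^s\) be the unit vectors along the two columns of \(P_0\), and let
the rotation by \(\theta\in[-\pi,\pi]\) send \(e^u\) to \(e^s\). Define
\(\Psi\) as follows. First apply the twist of radius \(R\) and angle \(\theta\)
about every center \(c\). Then apply the twists of radius \(\rho\) and angle
\(-\theta\) about all the points \(c+4\rho le^s\), \(1\le l\le N'\). In each of
the two stages the supports are disjoint and lie in \(D\). Moreover,
\begin{equation}\label{eq:translate}
 \Psi(x)=x+4\rho l(e^s-e^u)\quad\text{if }d(x,c+4\rho le^u)<\rho.
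\end{equation}
Divide each stage into \(m/2\) equal parts. This writes
\(\Psi=\Psi_{m-1}\circ\dots\circ\Psi_0\), with \(\Psi_j\) supported in \(D\)
and \(\|D\Psi_j-I\|=O(1/m)\). Set
\[
 g=f^{j+1}\circ\Psi_j\circ f^{-j}\quad\text{on }f^j(D)\qquad(0\le j<m),
\]
and \(g=f\) elsewhere. Then \(\|Dg-Df\|\le4\max_j\|D\Psi_j-I\|\), and (1) holds
for large \(k\). Also \(g^q=f^q\circ\Psi\) on \(D\).

For \(\ell\in\{1,\dots,N'\}^{\ZZ}\) define
\[
 \Phi(\omega,\ell)=\iota_0(\omega)
 +4\rho\sum_{n\ge0}\ell_nL^{-n}e^u+4\rho\sum_{n\ge1}\ell_{-n}L^{-n}e^s.
\]
Since \(N'\le L/128\), the distance from this point to
\(c(\omega)+4\rho\ell_0e^u\) is at most
\[
 \sqrt2\,\beta r+\frac{8\rho N'}{L-1}\le(\sqrt2+\tfrac14)\beta r<\rho.
\]
So \eqref{eq:translate} applies with \(l=\ell_0\). The affine map \(f^q\) sends
\(\iota_0(\omega)\) to \(\iota_0(\sigma\omega)\), multiplies \(e^u\) by \(L\),
and divides \(e^s\) by \(L\). Therefore
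\begin{align*}
 g^q\Phi(\omega,\ell)&=\iota_0(\sigma\omega)
 +4\rho\sum_{n\ge1}\ell_nL^{1-n}e^u+4\rho\sum_{n\ge0}\ell_{-n}L^{-n-1}e^s\\
 &=\Phi(\sigma\omega,\sigma\ell).
\end{align*}
The disks in \eqref{eq:translate} are disjoint, so \(\Phi(\omega,\ell)\)
determines \((\omega_0,\ell_0)\). By equivariance, \(\Phi\) is injective. For
\(j<q\), both \(g^j\Phi(\omega,\ell)\) and \(\iota_j\omega\) lie in the
\(f^j\)-image of one component of \(D\). This gives (2) and the disjointness in
(3). Finally, \(Dg^q=P_0\diag(L,1/L)P_0^{-1}\) on the image of \(\Phi\), which
gives hyperbolicity.
\end{proof}

\section{Raising the entropy of a measure}\label{sec:raise}

\subsection{Approximating a measure by a tower}

\begin{lemma}\label{lem:extract}
Let \(\Lambda\) be an affine horseshoe of \(f\in\Diff^\infty\), with frame
\(P\). Let \(\Lambda_0\subset\Lambda\) be a horseshoe containing a fixed point,
let \(z\in\Lambda\setminus\Lambda_0\), and let \(m\ge1\). Let \(\mu\) be an
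ergodic measure of positive entropy on \(\Lambda_0\), and \(\zeta>0\). For
infinitely many \(q\) there is a tower of height \(q\) in \(\Lambda\) such that
\begin{enumerate}
\item \(P_0=P(z)\), and \(P_j(i)P_0^{-1}=D_zf^j\) for \(j\le m\);
\item \(\log N\le q(h_\mu(f)+\zeta)\);
\item the tower carries an ergodic measure \(\mu'\) with
\(\db(\mu,\mu')<\zeta\).
\end{enumerate}
Towers of different heights obtained in this way are disjoint, even if they
come from different measures \(\mu\).
\end{lemma}

\begin{proof}
Using long blocks, identify \(\Lambda\) with the edge shift of a strongly
connected graph \(G\), and \(\Lambda_0\) with that of a strongly connected
subgraph \(G_0\). We may assume that \(D_xf\), \(P(x)\) and \(P(fx)\) depend
only on the edge \(x_0\) at time zero. The first entry of the diagonal matrix
\(P(fx)^{-1}D_xf\,P(x)\) is the \emph{multiplier} of that edge. Fix a vertex
\(o\) of \(G_0\). Since \(G_0\) has a loop, there is \(n_0\) such that each
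vertex of \(G_0\) is reached from \(o\) by a path in \(G_0\) of length exactly
\(n_0\).

\smallskip\noindent\emph{The marker.}
Put \(P_0=P(z)\). Choose \(\rho>0\) such that \(f\) is affine on the
\(\rho\)-ball about each point of \(\Lambda\), and points of \(\Lambda\) within
\(2\rho\) of each other have the same edge at time zero. By hyperbolicity,
products of multipliers along paths are bounded away from zero in modulus.
Hence there is a small \(s>0\) with the following property. If \(P(x)=P_0\) and
the first \(q\) multipliers of \(x\) have product \(L>0\), then
\begin{equation}\label{eq:box}
 \|D_xf^j(sP_0v)\|<\rho\qquad
 \bigl(0\le j\le q,\ v\in[-2/L,2/L]\times[-2,2]\bigr).
\end{equation}
Choose \(k\ge m\) such that \(z_{-k}\cdots z_{k-1}\) contains an edge outside
\(G_0\), and any two points with the same edges at times \(-k,\dots,k-1\) are
closer than \(\min\{\rho,s/(4\|P_0\|)\}\). Choose a path \(v^+\) that begins
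with \(z_0\cdots z_{k-1}\) and ends at \(o\). Choose a path \(v^-\) that starts
at \(o\) and ends with \(z_{-k}\cdots z_{-1}\). After replacing \(v^+\) by
\(v^+v^-v^+\), each edge occurs an even number of times in \(v^+v^-\).

\smallskip\noindent\emph{The blocks.}
The numbers \(p(e)=\mu\{x_0=e\}\) form a circulation on \(G_0\): inflow equals
outflow at each vertex. Given \(\eta>0\), choose a rational circulation \(p'\)
on \(G_0\) with \(p'(e)>p(e)\) for all \(e\) and \(\sum_ep'(e)<1+\eta\). Let
\(n\) be a large integer for which all the numbers \(np'(e)\) are even
integers. Call a path of length \(n\) in \(G_0\) \emph{good} if its cylinder
has measure at least \(e^{-n(h_\mu(f)+\zeta)}\) and it uses each edge \(e\) at
most \(n(p(e)+p'(e))/2\) times. By the theorems of Birkhoff and
Shannon--McMillan--Breiman, the total measure of the good paths tends to \(1\).

Precede each good path \(u\) by a path of length \(n_0\) from \(o\) in \(G_0\).
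Remove the edges of the resulting path from the multigraph with \(np'(e)\)
copies of each \(e\). For large \(n\), a copy of every edge of \(G_0\) remains.
By Euler's theorem, the remaining edges form a single path back to \(o\). We
have thus extended \(u\) to a closed path \(\gamma(u)\) at \(o\) that uses each
\(e\) exactly \(np'(e)\) times.

Call \(v^+\gamma(u)v^-\) the \emph{block} of \(u\). All blocks have the same
length \(q\ge n\) and the same product of multipliers \(L\). This product is
positive by parity, and tends to infinity with \(n\). The number \(N\) of
blocks satisfies (2), and \(N\ge2\) for large \(n\) since \(\mu\) is nonatomic.
Let \(\iota_0(\omega)\in\Lambda\) be the concatenation of the blocks listed by
\(\omega\), with the block \(\omega_0\) starting at time zero. Put
\(\iota_j=f^j\circ\iota_0\) and \(P_j(\omega_0)=D_{\iota_0\omega}f^j\,P_0\).
Then (1) and (T2) hold.

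The edges of \(\iota_0(\omega)\) outside \(G_0\) occur at a set of times
\(E+q\ZZ\), where \(E\) is a nonempty finite set determined by \(v^\pm\). For
large \(q\) this set has least period \(q\), because it has a gap longer than
\(q/2\). So the images of \(\iota_0,\dots,\iota_{q-1}\) are disjoint, and
constructions with different values of \(q\) give disjoint sets.

\smallskip\noindent\emph{The shape.}
Use the chart \(v\mapsto z+sP_0v\), in which
\(\iota_0(\Sigma)\subset[-1/4,1/4]^2\). Let \(x=\iota_0(\omega)\) and
\(i=\omega_0\). By \eqref{eq:box}, \(f^q\) is affine on the rectangle
\(x+[-2/L,2/L]\times[-2,2]\). It has the form \(F_i\) there, for some
\(a_i,b_i\) of modulus at most \((1+1/L)/4\). Two points of
\(\iota_0(\Sigma)\) with the same block \(i\) stay within \(\rho\) of each
other up to time \(q\), so they give the same \(a_i,b_i\).

The rectangle contains the strip \((a_i+[-1/L,1/L])\times[-1,1]\). If two of
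these strips met, the corresponding points \(x\) would stay within \(2\rho\) of
each other up to time \(q\), and would have the same block. So the strips are
disjoint, and so are their \(f^q\)-images \([-1,1]\times(b_i+[-1/L,1/L])\). We
have obtained a shape. The sequence \(\iota_0(\sigma^l\omega)\), \(l\in\ZZ\),
is bounded in the chart and is generated by the maps \(F_{\omega_l}\). Hence
\(\iota_0(\omega)=z+sP_0\pi(\omega)\). Together with (T2), this gives (T1).

\smallskip\noindent\emph{The measure.}
Assign one fixed block to all paths of length \(n\) that are not good. Let
\(n_1=|v^+|+n_0\). For \(x\in\Lambda_0\), let \(\Theta(x)\in\iota_0(\Sigma)\)
be the point whose \(l\)th block is the block assigned to the edges of \(x\) at
the times in \([lq+n_1,lq+n_1+n)\). Then \(\Theta\) commutes with \(f^q\), so
\[
 \frac1q\sum_{j<q}(f\times f)^j_*(\mathrm{id},\Theta)_*\mu
\]
is a joining of \(\mu\) with a measure on the tower. Under this joining, the
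two edges at time zero differ with probability at most
\(1-(n/q)\mu(\text{good})\), which is less than \(2\eta\) for large \(n\). By
invariance, the same bound holds at every time. So the mean distance between
the two points is less than \(\zeta\) if \(\eta\) is small. Some ergodic
component of the joining has the same property and has first marginal \(\mu\).
Its second marginal is the required \(\mu'\).
\end{proof}

\subsection{The inductive step}

Fix \(h>0\). Let \(\mathcal E\) be the interior of the set of \(A\in\SL\) with
\(\|A^j\|<2\) for all \(j\ge0\). It consists of elliptic matrices and contains
all rotations other than \(\pm I\). Let \(\mathcal D\) be the set of
\(f\in\Diff^1\) that have \(\lambda(f)<h\), a fixed saddle, and a fixed point
with derivative in \(\mathcal E\). The set \(\mathcal D\) is open. It is
nonempty, since it contains the maps of the Hamiltonian flow of
\(\cos2\pi x+\cos2\pi y\) at small positive times.

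\begin{proposition}\label{prop:raise}
Let \(f\in\mathcal D\), \(B=\|Df\|\) and \(\varepsilon>0\). Let
\(\mu_1,\dots,\mu_J\) be ergodic measures, not necessarily distinct, each
carried by a horseshoe and of entropy greater than \(h/(1+\varepsilon)\). For
every \(0<\delta<1\) there are \(g\in\mathcal D\cap\mathcal G\) and ergodic
measures \(\nu_1,\dots,\nu_J\), carried by pairwise disjoint horseshoes of
\(g\), such that
\[
 \begin{gathered}
 d_{C^0}(f,g)<\delta,\qquad \|Dg-Df\|<2B\sinh(B^2\varepsilon)+\delta,\\
 \db(\mu_l,\nu_l)<\delta,\qquad h_{\nu_l}(g)>h-\delta\qquad(1\le l\le J).
 \end{gathered}
\]
\end{proposition}

\begin{proof}
Fix an even \(m\) with \(C_*/m<\delta/2\). Every other error below can be made
arbitrarily small once \(m\) is fixed. We may therefore make arbitrarily
\(C^1\)-small changes of \(f\) at the start and of \(g\) at the end, carrying
the measures along by (F1).

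\smallskip\noindent\emph{Choosing the towers.}
First move \(f\) into \(\mathcal G\). By (F5) and (F2), one horseshoe
\(\Lambda_0\) contains the fixed saddle and carries all the \(\mu_l\).
Periodic saddles are dense, since transverse homoclinic points are. Choose a
saddle \(z\) so close to the elliptic fixed point that \(z\notin\Lambda_0\) and
\(\|D_zf^j\|<2\) for \(0\le j\le m\). Let \(\Lambda\) be a horseshoe containing
\(\Lambda_0\) and \(z\). By (F4) and Lemma~\ref{lem:linear}, we may assume in
addition that \(f\) is smooth and \(\Lambda\) is affine. Put
\(\beta=\|P(z)\|\).

Choose \(\max\{\lambda(f),h-\delta\}<h_1<h_2<h\). Take \(\zeta>0\) with
\(h_1-2\zeta>h-\delta\) and \(h_{\mu_l}(f)-\zeta>h/(1+\varepsilon)\) for all
\(l\). Lemma~\ref{lem:extract} gives pairwise disjoint towers of arbitrarily
large heights, one for each \(l\). We perturb in disjoint neighborhoods of
these towers, so we describe the construction for a single \(\mu=\mu_l\).

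By Lemma~\ref{lem:lsc}, we may assume that the measure \(\mu'\) on the tower
satisfies \(\db(\mu,\mu')<\delta/2\) and \(h_{\mu'}(f)>h_\mu(f)-\zeta\). The
tower contains a fixed point of \(f^q\) with eigenvalue \(L\). Therefore
\[
 \frac{qh}{1+\varepsilon}<qh_{\mu'}(f)\le\log N<\log L\le q\lambda(f).
\]
Put \(L'=e^{qh_1}\). Then \(0<\log(L'/L)<\varepsilon\log L\), and
\(L'/N\to\infty\) as \(q\to\infty\).

\smallskip\noindent\emph{Raising the exponent.}
Fix a symbol \(i\) and omit it from the notation. Let
\(\theta_j\in(0,\pi/2]\) be the angle between the lines spanned by the columns
of \(P_j\). Choose unit vectors \(e^u_j,e^s_j\) on these lines with
\(\|e^u_j-e^s_j\|\le\sqrt2\sin\theta_j\). Since \(\|A_j^{\pm1}\|\le B\),
\[
 2\log L=\sum_{j<q}\log\frac{\|A_je^u_j\|}{\|A_je^s_j\|}
 \le\sqrt2\,B^2\sum_{j<q}\sin\theta_j.
\]
For large \(q\) this gives \(\sum_{m\le j<q}\sin\theta_j\ge B^{-2}\log L\). We
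can therefore choose numbers \(\Delta_j\) with
\[
 \Delta_j=0\quad(j<m),\qquad
 0\le\Delta_j\le B^2\varepsilon\sin\theta_j,\qquad
 \sum_{j<q}\Delta_j=\log(L'/L).
\]
Write \(E(a)=\diag(e^a,e^{-a})\). Doing this for each symbol, we obtain a path
of shapes with fixed \(a_i,b_i\), with \(L^{1-t}L'^t\) in place of \(L\), and
with matrices
\[
 P^t_j=P_jE\bigl(t(\Delta_0+\dots+\Delta_{j-1})\bigr),\qquad
 A^t_j=P_{j+1}E(t\Delta_j)P_j^{-1}.
\]
The two projections associated with the columns of \(P_j\) have norm
\(1/\sin\theta_j\). Hence, by convexity of \(\sinh\),
\begin{equation}\label{eq:cost}
 \|A^t_j-A_j\|\le B\|P_jE(t\Delta_j)P_j^{-1}-I\|
 \le\frac{2B\sinh\Delta_j}{\sin\theta_j}\le2B\sinh(B^2\varepsilon).
\end{equation}

\smallskip\noindent\emph{Adding the branches.}
Continue the path with \(L'\) and the matrices fixed. Move each of the families
\((a_i)\) and \((b_i)\) linearly, preserving its order, to the points
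\(-1/2+n/N\), \(0\le n<N\). For a fixed order the conditions defining a shape
are convex in the positions, and the final positions satisfy them because
\(L'>2N\). So we still have a path of shapes.

Let \(W\) be a standard neighborhood and \(\eta>0\), both to be chosen small.
Apply Lemma~\ref{lem:deform} to the whole path in \(W\). The matrices \(P_j\)
with \(j\le m\) have not changed, so we can then apply Lemma~\ref{lem:insert}
inside \(W\). Let \(g\) be the result of doing this for all \(J\) towers. By
\eqref{eq:cost},
\[
 d_{C^0}(f,g)<2\eta,\qquad
 \|Dg-Df\|\le2B\sinh(B^2\varepsilon)+\eta+C_*/m.
\]

The measure \(\mu'\) corresponds to an ergodic measure on \(\Sigma\) of entropy
\(qh_{\mu'}(f)\). Its product with the uniform Bernoulli measure on
\(N'=\lfloor L'/(64\beta^2N)\rfloor-1\) symbols is ergodic. Push this product
forward by \(\Phi\) and average over \(q\) iterates of \(g\). We obtain an
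ergodic measure \(\nu\) on the new horseshoe with \(\db(\mu',\nu)\le2\eta\).
Since \(\beta\) does not depend on \(q\),
\[
 h_\nu(g)=h_{\mu'}(f)+\frac{\log N'}q
 \ge\bigl(h_\mu(f)-\zeta\bigr)+h_1-\bigl(h_\mu(f)+\zeta\bigr)-O(1/q).
\]
This exceeds \(h-\delta\) for large \(q\).

\smallskip\noindent\emph{Staying in \(\mathcal D\).}
The towers contain no fixed point, so the two distinguished fixed points are
unaffected when the sets \(W\) are small. It remains to arrange that
\(\lambda(g)<h\).

Before choosing \(W\), fix a small standard neighborhood \(V\) of each original
tower, these neighborhoods being disjoint. We may assume that, for all \(g\)
uniformly close to \(f\), the set \(g(V_j(i))\) meets \(V\) only in
\(V_{j+1}(i)\) if \(j<q-1\), and only in the sets \(V_0(i')\) if \(j=q-1\). We
take \(W_j(i)\subset V_j(i)\).

Consider \(q\) consecutive points of a \(g\)-orbit in \(V\), starting in some
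\(V_0(i)\). At each of the first \(m\) points, the derivative has norm at most
\(4+\eta+C_*/m\le5\). At the other points it is within \(\eta\) of
\(A^{t_j}_j\) for some \(t_j\in[0,1]\). The product of these matrices is
\[
 A^{t_{q-1}}_{q-1}\cdots A^{t_m}_m
 =P_0\,E\Bigl(\log L+\sum_jt_j\Delta_j\Bigr)P_m^{-1},
\]
which has norm at most \(2\beta^2L'\). If \(q\) is large and \(\eta\) is then
small, the derivative of \(g^q\) along the segment has norm at most
\(3\beta^25^mL'<e^{qh_2}\). So there is \(C\), independent of \(W\) and of
small \(\eta\), such that \(\|D_xg^n\|\le Ce^{nh_2}\) whenever
\(x,\dots,g^{n-1}x\) lie in one of the sets \(V\).

Choose \(T\) with \(Ce^{Th_2}<e^{Th}\) and \(\|Df^T\|<e^{Th}\). The towers are
\(f\)-invariant. So if \(W\) and \(\eta\) are small, every \(g\)-orbit segment
of length \(T\) that meets a set \(W\) stays in the corresponding \(V\). Along
any other segment, \(g\) and \(Dg\) agree with \(f\) and \(Df\). Hence
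\(\|Dg^T\|<e^{Th}\), and \(g\in\mathcal D\). A last small perturbation moves
\(g\) into \(\mathcal G\).
\end{proof}

\section{Passing to the limit}\label{sec:limit}

Two properties of the approximating maps must survive in the limit. Both are
stable under uniformly small perturbations.

\begin{lemma}\label{lem:robust}
Let \(f\in\mathcal D\cap\mathcal G\), let \(\mathcal U\) be a finite open cover
of \(\TT\), and let \(U,U'\) be nonempty open sets. Every homeomorphism \(g\)
sufficiently \(C^0\)-close to \(f\) satisfies \(\htop(g,\mathcal U)<h\), and
\(g^k(U)\cap U'\ne\varnothing\) for all large \(k\).
\end{lemma}

\begin{proof}
Since \(\htop(f)\le\lambda(f)<h\), for some \(n\) the cover
\(\bigvee_{k<n}f^{-k}\mathcal U\) has a subcover with fewer than \(e^{nh}\)
members. By compactness, the corresponding sets for a nearby \(g\) still cover
\(\TT\). Subadditivity gives \(\htop(g,\mathcal U)<h\).

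Take Hartman--Grobman coordinates at the fixed saddle, with horizontal unstable
axis, defined on a neighborhood of \([-1,1]^2\) and of its image. Both
invariant manifolds are dense by (F5). So there are \(k_1\), \(|x_0|<1\) and
\(0<a<1\) with \(f^{k_1}(\{x_0\}\times[-a,a])\subset U'\). By the inclination
lemma, some \(f^{k_2}(U)\) contains an arc in \(\{|y|<a\}\) joining
\(\{x<-1\}\) to \(\{x>1\}\). Finally, \(f\) maps \(R=[-1,1]\times[-a,a]\) into
\(\{|y|<a\}\), and sends its vertical sides to different components of
\(\{|x|>1\}\). These three properties persist for \(g\). By induction,
\(g^k(U)\) contains a path in \(R\) joining its vertical sides for every
\(k\ge k_2\). Such a path meets \(\{x_0\}\times[-a,a]\), so \(g^{k+k_1}(U)\)
meets \(U'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let \((U_n,U'_n)_{n\ge0}\) list all pairs from a countable basis of nonempty
open sets. Let \(\mathcal U_n\) be finite open covers whose diameters tend to
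zero. Take \(f_0\in\mathcal D\cap\mathcal G\). It has a transverse homoclinic
point, hence an ergodic measure \(\mu_\varnothing\) of positive entropy on a
horseshoe. Choose \(\varepsilon_0\) so that this entropy exceeds
\(h/(1+\varepsilon_0)\). Put
\[
 B_0=\|Df_0\|,\qquad B_*=B_0+2B_0\sinh(B_0^2\varepsilon_0)+3.
\]
For \(n\ge1\), choose \(\varepsilon_n>0\) with
\(2B_*\sinh(B_*^2\varepsilon_n)<2^{-n}\).

We construct maps \(f_n\in\mathcal D\cap\mathcal G\) with \(\|Df_n\|\le B_*\),
together with ergodic measures \(\mu_w\), \(w\in\{0,1\}^n\). These measures are
carried by pairwise disjoint horseshoes of \(f_n\) and have entropy greater
than \(h/(1+\varepsilon_n)\).

Given stage \(n\), choose pairwise disjoint open neighborhoods \(O_w\) of the
horseshoes. By Lemmas~\ref{lem:robust} and~\ref{lem:lsc}, there is
\(0<\delta_n<2^{-n}\), with \(\delta_n\le\delta_{n-1}/2\) if \(n\ge1\), such
that \(h-\delta_n>h/(1+\varepsilon_{n+1})\) and the following hold for every
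homeomorphism \(g\).
\begin{enumerate}
\item[(a)] If \(d_{C^0}(f_n,g)\le2\delta_n\), then
\(\htop(g,\mathcal U_n)<h\), and \(g^k(U_n)\) meets \(U'_n\) for all large
\(k\).
\item[(b)] If \(\nu\) is \(g\)-invariant, \(w\in\{0,1\}^n\) and
\(\db(\mu_w,\nu)\le2\delta_n\), then \(h_\nu(g)>h/(1+\varepsilon_n)\) and
\(\nu(O_w)>1-2^{-n}\).
\end{enumerate}
Apply Proposition~\ref{prop:raise} to \(f_n\) with \(\varepsilon_n\) and
\(\delta_n\), listing each \(\mu_w\) twice. This gives \(f_{n+1}\) and measures
\(\mu_{w0},\mu_{w1}\) within \(\db\)-distance \(\delta_n\) of \(\mu_w\). We have
\[
 \|Df_1-Df_0\|<2B_0\sinh(B_0^2\varepsilon_0)+1,\qquad
 \|Df_{n+1}-Df_n\|<2^{1-n}\quad(n\ge1).
\]
So \(\|Df_{n+1}\|\le B_*\), and the induction continues.

The sequence \((f_n)\) converges in \(C^1\) to a map \(f\) with \(\det Df=1\).
This map is a covering of degree one, so \(f\in\Diff^1\). Since
\(d_{C^0}(f_n,f)\le2\delta_n\) for all \(n\), property (a) shows that \(f\) is
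topologically mixing and that \(\htop(f)\le h\).

For \(\tau\in\{0,1\}^{\NN}\), let \(\tau|n\) be its initial word of length
\(n\), and let \(\mu_\tau\) be a weak limit point of \((\mu_{\tau|n})\). This
measure is \(f\)-invariant, and \(\db(\mu_{\tau|n},\mu_\tau)\le2\delta_n\) for
all \(n\). Since \(\varepsilon_n\to0\), property (b) gives
\(h_{\mu_\tau}(f)\ge h\). Thus \(\htop(f)=h\) and \(\mu_\tau\) has maximal
entropy.

Let \(X_\tau\) be the set of points that lie in \(O_{\tau|n}\) for all large
\(n\). These sets are pairwise disjoint, and \(\mu_\tau(X_\tau)=1\) by (b) and
the Borel--Cantelli lemma. Almost every ergodic component of \(\mu_\tau\) has
entropy \(h\) and gives \(X_\tau\) full measure. Choosing one such component
for each \(\tau\) gives a continuum of distinct ergodic measures of maximal
entropy.
\end{proof}

\end{document}
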